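\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathtools,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\oH}{\overline{\mathcal{H}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
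\newcommand{\St}{\mathrm{St}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\odd}{\mathrm{odd}}

\begin{document}

\title[Chow rings of strata]{Finite and infinite dimensional Chow rings of strata of holomorphic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every stratum of holomorphic differentials of genus at most six has the Chow--K\"unneth generation property and a finite dimensional rational Chow ring. We also prove that both statements fail for the odd spin component of the minimal stratum in genus twelve, by constructing a nonzero holomorphic $23$-form on its multi-scale compactification. In particular, this component is not uniruled. Both proofs use the point of an orthogonal Grassmannian obtained by restricting all holomorphic forms to the zero scheme of the differential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

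Let $\mu=(m_1,\ldots,m_n)$ be a tuple of positive integers with sum $2g-2$. The \emph{stratum of holomorphic differentials} $\cH(\mu)\subset\cM_{g,n}$ consists of the pointed curves for which $\sum m_ip_i$ is the divisor of a holomorphic $1$-form $\omega$. It is a smooth Deligne--Mumford stack of dimension $2g-2+n$. Its connected components are distinguished by hyperellipticity and spin parity \cite{KZ}. It has a smooth compactification $\oH(\mu)$ with normal crossing boundary, the moduli space of multi-scale differentials \cite{BCGGM}.

The tautological ring of $\cH(\mu)$ is generated by the class $\eta$ of the line bundle spanned by $\omega$ \cite{C1}, and its relations are studied in \cite{ChL}. Much less is known about the whole Chow ring. For several nonvarying strata of low genus it is trivial \cite{CY}. Starting from this fact, Devkota and Lee \cite{DL} showed that $\oH(4)$, $\oH(2,2)$ and $\oH(3,1)$ have the Chow--K\"unneth generation property (CKgP), and that their cohomology is generated by boundary strata. In the other direction, Chen \cite{C2} found non-tautological divisors on open strata, and computed the Picard groups of three components of minimal strata in genus six and seven. Chen, Devkota, Grushevsky and M\"oller \cite{CDGM} used the boundary to construct odd and non-tautological cohomology classes on many compactified strata.

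These results leave open two basic questions about the strata themselves. Is the Chow ring of $\cH(\mu)$ finite dimensional, and does $\cH(\mu)$ have the CKgP?

\medskip
\textbf{Convention:} We work over $\bC$. Chow groups and cohomology have rational coefficients, and the zeros are always labelled.

\subsection{Main results}
In low genus, both questions have a positive answer for every signature.

\begin{theorem}\label{thm:low}
If $g\le 6$, then $\cH(\mu)$ has the CKgP and $CH^*(\cH(\mu))$ is finite dimensional.
\end{theorem}

\begin{corollary}\label{cor:low}
If $g\le 6$, then the pure cohomology $\bigoplus_kW_kH^k(\cH(\mu))$ is spanned by algebraic cycles. Every cohomology class on $\oH(\mu)$ is the sum of an algebraic class and a class supported on the boundary.
\end{corollary}

The proof gives generators, and it applies to large open subsets in genus seven and eight.

\begin{theorem}\label{thm:generators}
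Let $\cH$ be a connected component of $\cH(\mu)$.
\begin{enumerate}
\item If $g\le5$, then $CH^*(\cH)$ is spanned by $1$, $\eta$ and the classes of the components of the hyperelliptic locus, and all products of classes of positive degree vanish. If $\cH$ contains no hyperelliptic curve, then $CH^*(\cH)$ is $\bQ$ when $\cH$ is nonvarying and $\bQ[\eta]/(\eta^2)$ otherwise.
\item If $g=6,7$ or $8$, consider the open subset of $\cH$ where the curve has Clifford index two, no $g^1_4$, or no $g^2_7$, respectively. It has the CKgP, and its Chow ring is spanned by $1,\eta,\eta^2$.
\end{enumerate}
\end{theorem}

In general, however, both questions have a negative answer.

\begin{theorem}\label{thm:twelve}
The odd spin component $\oH^{\odd}(22)$ in genus twelve carries a nonzero holomorphic $23$-form. Consequently, for the open component $\cH^{\odd}(22)$:
\begin{enumerate}
\item the Chow group of zero-cycles is infinite dimensional;
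\item $W_{23}H^{23}\neq0$, and the CKgP fails;
\item the coarse moduli space is not uniruled.
\end{enumerate}
\end{theorem}

This form plays the role of the weight twelve cusp form on $\cM_{1,11}$. To our knowledge, no open stratum with all $m_i>0$ was previously known to have an infinite dimensional Chow ring. The component $\cH^{\odd}(2g-2)$ is uniruled for $g\le9$ and of general type for $g\ge13$; see Barros \cite{Ba} and Chen--Costantini--M\"oller \cite{CCM}. Genus twelve is one of the three cases left open there. Note that being of general type does not by itself produce a holomorphic form.

\begin{remark}
We do not classify the strata with the CKgP. The curves omitted in Theorem~\ref{thm:generators}(2) remain to be treated in genus seven and eight. The proof of Theorem~\ref{thm:twelve} depends on inequalities that are special to genus twelve, and we make no claim about higher genus.
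\end{remark}

\subsection{Idea of the proof and outline of the paper}
Let $\Sigma$ be the zero scheme of $\omega$. By the residue theorem, $\Lambda=H^0(K_C)/\bC\omega$ is a maximal isotropic subspace of $H^0(K_C|_\Sigma)$ for the pairing $\sum\res(\alpha\alpha'/\omega)$. This is the classical self-association of hyperplane sections of canonical curves \cite{DO,EP}. Their relation to Mukai varieties was studied by Petrakiev \cite{Pe}, and \cite{SA} reconstructs canonical curves from such configurations by graded deformation theory.

Following Pinkham \cite{Pi}, we degenerate a canonical curve to the cone over $\Sigma$. Where this cone is unobstructed, a frame bundle over the stratum is open in a fibration in affine spaces over a frame bundle of the orthogonal Grassmannian. This works for all signatures at once.

In genus twelve, $\Lambda$ is generically the graph of a skew-symmetric matrix, which transforms like the expansion of a Szeg\H{o} kernel. A differential invariant of weight twelve of this kernel, multiplied by the twelfth power of a Wronskian, is a top form on the open stratum. It can have poles only along divisors whose bottom level is rational or elliptic. We remove both kinds of poles by the choice of the invariant.

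The paper is organized as follows:
\begin{itemize}
\item Section~\ref{sec:background} collects the facts we need on the compactification and on the CKgP.
\item Section~\ref{sec:OG} treats the differentials with unobstructed cone.
\item Section~\ref{sec:special} treats the remaining curves of genus at most six, and proves Theorems~\ref{thm:low} and~\ref{thm:generators}.
\item Section~\ref{sec:kernels} constructs the differential invariant.
\item Section~\ref{sec:22} proves Theorem~\ref{thm:twelve}.
\end{itemize}

\section{Background}\label{sec:background}

\subsection{Multi-scale compactification}\label{sec:ms}
We refer to \cite{BCGGM1,BCGGM,CMZ} for the following facts. The stack $\oH(\mu)$ carries a family of stable pointed curves, with Hodge bundle $\bE$ and cotangent lines $\psi_i$. The top level differential $\omega$ spans a line subbundle $\eta\subset\bE$. We put
\[
\lambda=\det\bE,\qquad \Lambda=\bE/\eta,
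\]
and use the same letter for a line bundle and its first Chern class.

A general point of the horizontal boundary $D_h$ is an irreducible one-nodal curve on which $\omega$ has nonzero residue. The smoothing parameter of the node is a local equation of $D_h$. The other boundary divisors $D_\Gamma$ are indexed by two-level graphs $\Gamma$ without horizontal edges, whose edges have enhancements $\kappa_e\ge1$. At the node $e$, the top differential has order $\kappa_e-1$ and the bottom differential has order $-\kappa_e-1$. A twisted differential with these orders occurs in the boundary if, for each top component, the bottom residues at its nodes sum to zero.

Take an arc transverse to $D_\Gamma$ at a general point, with parameter $\tau$, and put $t=\tau^{\operatorname{lcm}(\kappa_e)}$. We normalize orders of vanishing along $D_\Gamma$ by $\ord t=1$. Over the arc the nodes have equations
\[
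x_ey_e=\rho_e,\qquad \ord\rho_e=1/\kappa_e,
\]
with $x_e$ on the top level. On the bottom level, $\omega/t$ converges to the bottom differential.

On the open stratum, $\psi_i$ and $\lambda$ are positive rational multiples of $\eta$, and $c_j(\bE)$ is a multiple of $\eta^j$ \cite{C1}. Moreover $\eta^{\lfloor g/3\rfloor+1}=0$ for $g\le30$ \cite{ChL}, and $\eta$ vanishes on a component if and only if the component is nonvarying \cite[Corollary 1.6]{C2}.

\subsection{Chow--K\"unneth generation property}
A stack $X$ has the \emph{CKgP} if the map $CH_*(X)\otimes CH_*(Y)\to CH_*(X\times Y)$ is onto for every stack $Y$ of finite type that is stratified by quotient stacks. If $X$ has the CKgP and is open in a smooth proper Deligne--Mumford stack, then algebraic cycles span $\bigoplus_kW_kH^k(X)$ \cite[Lemma 4.3]{CLP}.

\begin{definition}
A Deligne--Mumford stack of finite type has \emph{property} (P) if it has the CKgP and its total Chow group is finite dimensional.
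\end{definition}

\begin{lemma}\label{lem:P}
Property \textup{(P)} passes:
\begin{enumerate}
\item to open substacks, to targets of proper surjections, and from the pieces of a finite stratification to their union;
\item to projective bundles, affine bundles, and Zariski locally trivial fibrations in affine spaces;
\item from a variety $Z$ to a Deligne--Mumford quotient $[Z/G]$ by a linear algebraic group.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements follow from excision, proper pushforward, the projective bundle formula and homotopy invariance; compare \cite[\S3]{CL}. For the third, let $B$ be a Borel subgroup of the identity component of $G$. The map $[Z/B]\to[Z/G]$ is proper and surjective, and $Z\to[Z/B]$ is a tower of $\mathbb G_a$- and $\mathbb G_m$-torsors. A $\mathbb G_a$-torsor does not change Chow groups. For a $\mathbb G_m$-torsor $X'\to X$, the group $CH_*(X'\times Y)$ is the quotient of $CH_*(X\times Y)$ by the multiples of a divisor class from $X$. So (P) passes from $X'$ to $X$, by descending induction on the dimension of cycles.
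\end{proof}

We also use the following standard fact. Let $X$ be smooth, and let $Z\to X$ be a torsor under an extension of a product of general linear groups by a unipotent group. Then $CH^*(Z)$ is the quotient of $CH^*(X)$ by the Chern classes of the associated vector bundles.

\section{Orthogonal Grassmannians and strata of differentials}\label{sec:OG}

In this section $g\ge3$ and $\mu$ are arbitrary.

\subsection{The cone over the zero scheme}
Put $A=\prod_i\bC[z_i]/(z_i^{m_i})$. Let $\tr\colon A\to\bC$ be the sum of the coefficients of the monomials $z_i^{m_i-1}$. The pairing $\tr(ab)$ is nondegenerate. Let $\St\subset A^{g-1}$ be the variety of linearly independent tuples $x$ whose span $\Lambda_x$ is isotropic. It is the frame bundle of the tautological bundle on the orthogonal Grassmannian $OG(g-1,2g-2)$. Each component of this Grassmannian is cellular, with Chow ring generated by the tautological Chern classes. Thus $\St$ has (P), and its Chow group is spanned by the classes of its components.

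Let $\St^\circ$ be the open subset where, taking products in $A$, we have $\Lambda_x^2=\ker(\tr)$ and $\Lambda_x^3=A$. For $x\in\St^\circ$ the space $\Lambda_x$ contains a unit. Hence the graded ring $R_x=\bigoplus_k\Lambda_x^k$ is Cohen--Macaulay, with Hilbert function $1,g-1,2g-3,2g-2,2g-2,\ldots$, and $\Proj R_x=\Spec A$. The cones
\[
X_x=\Proj R_x[T]\subset\bP^{g-1}
\]
form a flat family of arithmetically Cohen--Macaulay curves with the Hilbert function of a canonical curve.

A \emph{frame} of a non-hyperelliptic point of $\cH(\mu)$ consists of:
\begin{itemize}
\item a basis $\alpha_1,\ldots,\alpha_{g-1},\omega$ of $H^0(K_C)$ such that $\omega$ has divisor $\Sigma=\sum m_ip_i$;
\item an isomorphism $\Spec A\cong\Sigma$ respecting the labels;
\item a generator $\xi$ of $K_C|_\Sigma$ such that
\begin{equation}\label{eq:norm}
\sum_i\res_{p_i}\frac{a\xi^2}{\omega}=\tr(a)\qquad\text{for all }a\in A.
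\end{equation}
\end{itemize}
Given the first two items, there are $2^n$ choices of $\xi$. The elements $x_j=\alpha_j/\xi$ define a point $x\in\St$, by the residue theorem. By Noether's theorem, $R_x$ is the quotient of the canonical ring by $\omega$. So $x\in\St^\circ$, and $X_x$ is the cone over the hyperplane section $\Sigma$ of the canonical curve.

Let $\St^{\un}\subset\St^\circ$ be the open subset where $X_x$ is a smooth point of the Hilbert scheme. Let $\cH^{\un}(\mu)$ be the corresponding open subset of the non-hyperelliptic locus of $\cH(\mu)$.

\begin{theorem}\label{thm:un}
The stack $\cH^{\un}(\mu)$ has property \textup{(P)}, and the Chow ring of each of its components is generated by $\eta$.
\end{theorem}

\begin{proof}
Let $\mathbb G_m$ act on the smooth locus of the Hilbert scheme by substituting $\epsilon T$ for $T$ in the equations. The cones $X_x$ with $x\in\St^{\un}$ are fixed points. By Bia{\l}ynicki-Birula \cite[Theorem 4.1]{BB}, the points that converge to a given component of the fixed locus as $\epsilon\to0$ form a Zariski locally trivial fibration in affine spaces over it. Let $\mathcal D\to\St^{\un}$ be the pullback of these fibrations, and let $\mathcal D^{\mathrm{sm}}\subset\mathcal D$ be the open subset of smooth curves. It has (P), and its Chow group is spanned by the classes of its components.

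Let $\cF$ be the space of frames over $\cH^{\un}(\mu)$. We claim that $\cF\cong\mathcal D^{\mathrm{sm}}$. A frame embeds $C$ in $\bP^{g-1}$ with $T=\omega$, and the limit of this curve is $X_x$. This defines $\cF\to\mathcal D^{\mathrm{sm}}$.

Conversely, let $C$ be a smooth curve with limit $X_x$, and write $h_C$ for its Hilbert function. Semicontinuity gives, for $k\ge0$,
\[
h_C(k)\ge h_{X_x}(k)=h^0(\cO_{X_x}(k))\ge h^0(\cO_C(k))\ge h_C(k).
\]
So $C$ is connected of genus $g$ and degree $2g-2$, with $h^0(\cO_C(1))=g$. Hence $\cO_C(1)\cong K_C$. Since the Hilbert functions agree, the coordinate ring of $C$ modulo $T$ is $R_x$. This identifies the divisor of $T$ with $\Spec A$ and trivializes $\cO_C(1)$ on it. A choice of isomorphism $\cO_C(1)\cong K_C$ now gives all the data of a frame. The left side of \eqref{eq:norm} is nonzero and vanishes on $\Lambda_x^2=\ker(\tr)$, so it is a multiple of $\tr$. It scales linearly with the chosen isomorphism, so exactly one choice satisfies \eqref{eq:norm}. This construction works in families and gives the inverse map.

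Forgetting $\xi$ is a finite surjection $\cF\to\cF'$. So $\cF'$ has (P), and its Chow group is spanned by the classes of its components. The map $\cF'\to\cH^{\un}(\mu)$ is a torsor under the product of the groups $\operatorname{Aut}(\bC[z_i]/z_i^{m_i})$ and the stabilizer of a line in $GL_g$. Therefore $\cH^{\un}(\mu)$ has (P). On each component its Chow ring is generated by the $\psi_i$, $\eta$ and the $c_j(\Lambda)$, and these are polynomials in $\eta$.
\end{proof}

\subsection{Unobstructed cones}
\begin{proposition}\label{prop:un}
A point of $\cH(\mu)$ lies in $\cH^{\un}(\mu)$ if its curve is non-hyperelliptic of genus $3$, $4$ or $5$, or is one of the curves in Theorem~\textup{\ref{thm:generators}(2)}.
\end{proposition}

\begin{proof}
We use a lifting argument in the style of Herzog \cite{He}. Let $V$ be $G(2,5)$, $G(2,6)$ or the spinor tenfold, with ideal $J_0$ in a polynomial ring $P_0$. We also allow $P_0=\bC$ and $J_0=0$. Put
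\[
P=P_0[y'_1,\ldots,y'_l],\qquad J=(J_0,y_1',\ldots,y_l'),\qquad B=P/J.
\]
The ring $B$ is Gorenstein. Let $S$ be the coordinate ring of $\bP^{g-1}$. For each curve in the statement, the canonical ideal is $\varphi(J)S$ for such a $J$ of codimension $g-2$. Here $\varphi\colon P\to S$ is a graded homomorphism, for a nonnegative grading of $P$ in which $J$ is homogeneous. Indeed, in genus at most five the curve is a complete intersection or is defined by five Pfaffians \cite{BE}. In genus six it is a quadric section of a quintic surface defined by five Pfaffians \cite{AH,Sch}. In genus seven and eight it is a linear section of the spinor tenfold or of $G(2,6)$ \cite{Mu1,Mu2}.

We need two properties of the normal bundle $N$ of $V$. The bundle $N^\vee(2)$ is $Q$, $\wedge^2Q$ or $U^\vee$ in the three cases, where $U$ and $Q$ are the tautological sub- and quotient bundles. The $\rho$-shifted highest weights of $N^\vee(2+k)$ are
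\[
(5,3,2\mid1-k,-k),\qquad(6,5,3,2\mid1-k,-k),\qquad(5,3,2,1,0)+\tfrac k2(1,1,1,1,1).
\]
They are singular for $-5\le k\le-1$, $-6\le k\le-1$ and $-8\le k\le-1$, respectively. By Bott's theorem, no twist of $N^\vee$ has intermediate cohomology. So $L=\bigoplus_kH^0(N^\vee(k))$ is a maximal Cohen--Macaulay $B$-module, and $\operatorname{Ext}^i_B(L,B)=0$ for $i>0$.

Next, $H^0(N^\vee(k))$ and $H^0(N(k))$ are irreducible representations for $k\ge2$ and $k\ge-1$, respectively, and they vanish otherwise. The natural equivariant maps to them are nonzero in these degrees, hence onto. Thus $J_0/J_0^2\to L$ is surjective, with kernel supported at the vertex. Likewise $\Hom_B(L,B)=\bigoplus_kH^0(N(k))$ is generated by the partial derivatives.

Now let $\varphi_0$ be obtained from $\varphi$ by setting $T=0$. The cone has ideal $I=\varphi_0(J)S$ and coordinate ring $R=S/I$. Its tangent space in the Hilbert scheme is $\Hom_S(I,R)_0\subset\Hom_B(J/J^2,R)$. We claim that the last module is generated over $R$ by the partial derivatives.

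This is clear on the free summand of $J/J^2$ generated by the $y'_j$, so assume $J_0\ne0$. The images of the variables of $P_0$ cannot all vanish at a point of $C$, since $C$ is smooth and $J_0$ is generated by quadrics. So they generate an ideal of $R$ that contains a nonzerodivisor. Hence every map $J_0/J_0^2\to R$ factors through $L$. The ring $R$ is the quotient of $B\otimes S$ by the elements $y-\varphi_0(y)$, with $y$ running over the variables of $P$. By a dimension count their Koszul complex resolves $R$, and its terms are free $B$-modules. The vanishing of $\operatorname{Ext}^i_B(L,B)$ then shows that $\Hom_B(L,B)\otimes S\to\Hom_B(L,R)$ is onto. This proves the claim.

Since $J$ is perfect, the graded homomorphisms near $\varphi_0$ define a flat family of curves. We obtain a morphism from a smooth variety to the Hilbert scheme. By the claim, its differential at $\varphi_0$ is onto. So the Hilbert scheme is smooth at the cone.
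\end{proof}

\section{Special curves and strata in genus at most six}\label{sec:special}

All loci in this section have their reduced structure.

\subsection{Hyperelliptic curves}
\begin{proposition}\label{prop:hyp}
In every genus, each component of the hyperelliptic locus of $\cH(\mu)$ is smooth, has property \textup{(P)}, and has Chow ring $\bQ$.
\end{proposition}

\begin{proof}
Write the curve as $y^2=f(x)$ in the total space of $\cO_{\bP^1}(g+1)$. Up to a finite gerbe, the stack of hyperelliptic curves is the quotient by $GL_2$ of the space of squarefree binary forms $f$ of degree $2g+2$ \cite{AV}. A canonical divisor is a sum of $g-1$ fibers. So the hyperelliptic involution induces an involution of the labels that preserves the $m_i$, and $m_i$ is even at each fixed label.

Fix such an involution. To give the marked points and $f$, choose distinct points $x_a\in\bP^1$, one for each orbit. Choose $y_a\ne0$ over $x_a$ for each orbit of size two, and put $y_a=0$ for the other orbits. Then impose $f(x_a)=y_a^2$. These are at most $g-1$ independent affine linear conditions on $f$. The resulting variety $Z$ is smooth, irreducible and has (P). Its Chow ring is generated by the classes $x_a^*\cO(1)$, which are multiples of $\psi$-classes.

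So $[Z/GL_2]$ has (P), and its Chow ring is generated by the $\psi_i$ and by classes pulled back from the stack of hyperelliptic curves. That stack has trivial Chow ring, since its coarse space is a finite quotient of $\cM_{0,2g+2}$. In particular $\lambda=0$, and hence $\psi_i=0$.
\end{proof}

\subsection{Trigonal curves and plane quintics}
\begin{proposition}\label{prop:cliff1}
For $g=6$, the loci of trigonal curves and of plane quintics in $\cH(\mu)$ have property \textup{(P)}.
\end{proposition}

\begin{proof}
Such a canonical curve lies on a unique quartic surface $Y\subset\bP^5$, with hyperplane class $H$. Either $Y$ is a scroll of type $(a,4-a)$ with $a\in\{1,2\}$ and ruling $f$, and $C\in|3H-2f|$, or $Y$ is the Veronese surface and $C$ is a quintic. Each case gives a locally closed substack $[|C|^{\mathrm{sm}}/G]\subset\cM_6$, with $G=\operatorname{Aut}(Y,H)$; see \cite{PV}. Restriction identifies $|H|$ with $|K_C|$. So our locus is $[Z/G]$, where $Z$ parameterizes $(C,D,p_1,\ldots,p_n)$ with $D\in|H|$ and $D\cdot C=\sum m_ip_i$.

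On a scroll, $D$ is a section plus fibers. On $\bP^2$ it is a conic. In both cases $D_{\mathrm{red}}$ is a nodal tree of smooth rational curves $D_j$. Moreover
\[
H^1(Y,\cO(C-D_{\mathrm{red}}))=0.
\]
This is clear on $\bP^2$. On a scroll, $C-D_{\mathrm{red}}\sim2H+(e-2)f$ with $e\ge0$, and the direct image of this bundle on $\bP^1$ has summands of degree at least $2a-2\ge0$.

Stratify $Z$ by the components and multiplicities of $D$ and by the local intersection numbers $e_{ij}=(C\cdot D_j)_{p_i}$. Fix a stratum, and a configuration $(D,p_1,\ldots,p_n)$ with the prescribed incidences. The equation of $C$ must vanish on the divisor $\sum_ie_{ij}p_i$ of $D_j$. This confines its restriction to $D_j$ to a one dimensional space. These restrictions glue automatically at a marked node. Each unmarked node imposes one condition, and the conditions are independent because the dual graph is a tree. So the allowed equations form a vector space of constant dimension
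\[
h^0(C-D_{\mathrm{red}})+\#\{\text{components}\}-\#\{\text{unmarked nodes}\}.
\]
Thus the stratum is open in a projective bundle over the space of configurations.

On a scroll, a configuration is given by choosing the section in a linear system, then the fibers, and then the points on each component. So the configurations form an open subset of a tower of projective bundles. On $\bP^2$ there are three orbits of conics. We fix $D$ and replace $G$ by its stabilizer, and the configurations then form an open subset of a product of projective lines. Lemma~\ref{lem:P} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:low} and~\ref{thm:generators} and of Corollary~\ref{cor:low}]
For $g\le6$, the open locus of Proposition~\ref{prop:un} and the loci of Propositions~\ref{prop:hyp} and~\ref{prop:cliff1} stratify $\cH(\mu)$. Each has (P), which proves Theorem~\ref{thm:low}. The corollary follows from \cite[Lemma 4.3]{CLP}, since the image of $H^k(\oH(\mu))$ in $H^k(\cH(\mu))$ is the pure part.

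Theorem~\ref{thm:generators} follows from Theorem~\ref{thm:un}, Propositions~\ref{prop:un} and~\ref{prop:hyp}, excision, and the facts about $\eta$ recalled in Section~\ref{sec:ms}. For the assertion about products, note that every class of positive degree restricts to zero on the hyperelliptic locus.
\end{proof}

\section{Szeg\H{o} kernels and differential invariants}\label{sec:kernels}

\subsection{The invariants $W_k$}
A \emph{kernel} on a formal disc with coordinate $z$ is an expression
\[
S(x,y)=\Big(\frac1{y-x}+\sum_{a,b\ge0}s_{ab}x^ay^b\Big)\sqrt{dx}\sqrt{dy},\qquad s_{ab}=-s_{ba},
\]
where $x,y$ are two copies of $z$. Coordinate changes act on kernels. We give $s_{ab}$ the weight $a+b+1$. The invariants below are the higher spin currents of a free fermion, and we construct them by the analogue of the Laguerre--Forsyth normal form. See \cite{BZB} for related expansions of kernels along the diagonal.

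Call a coordinate \emph{normal} if $\sum_{a+b=k-1}(b-a)s_{ab}=0$ for all $k$. Equivalently, the regular part of $S$ is divisible by $(y-x)^3$. For $k\ge2$, the substitution $z\mapsto z+\epsilon z^{k+1}$ fixes the coefficients of weight less than $k$. In weight $k$ it acts by
\begin{equation}\label{eq:shift}
s_{ab}\longmapsto s_{ab}+\tfrac\epsilon2(b-a).
\end{equation}
So there is a unique normal coordinate of the form $z+O(z^3)$, and its coefficients are polynomials in the $s_{ab}$. M\"obius transformations fixing $0$ preserve $\sqrt{dx}\sqrt{dy}/(y-x)$. Hence the normal coordinates form a single M\"obius orbit. For $k=4,6,8$ define, in a normal coordinate,
\begin{equation}\label{eq:W}
W_k=\sum_{a+b=k-1}(-1)^a\binom{k-1}{a}s_{ab}.
\end{equation}
The M\"obius vector field $z^2\partial_z$ sends $x^ay^b$ to $(a+1)x^{a+1}y^b+(b+1)x^ay^{b+1}$, and \eqref{eq:W} kills this polynomial. Therefore $W_k\,(dz)^k$ is independent of all choices.

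In an arbitrary coordinate, $W_k$ is a homogeneous polynomial of weight $k$ in the $s_{ab}$. Its linear part is still \eqref{eq:W}, because the alternating binomial sum kills the linear function $b-a$ in \eqref{eq:shift}.

\subsection{An invariant of weight twelve}
Let $\theta$ be a theta characteristic without sections on a smooth curve. Its Szeg\H{o} kernel is the section of $\theta\boxtimes\theta$ whose only pole is a simple one along the diagonal, with residue one. It defines a kernel at each point of the curve.

\begin{proposition}\label{prop:Phi}
There is a linear combination $\Phi$ of $W_4^3$, $W_6^2$ and $W_4W_8$ that vanishes on all Szeg\H{o} kernels of genus one, but not on all Szeg\H{o} kernels of genus four.
\end{proposition}

\begin{proof}
In genus one, the kernel in a flat coordinate is $f(y-x)$ with $f=\sqrt{\wp-e_1}$. We have
\[
(f')^2=f^4+Af^2+B,\qquad A=3e_1,\quad B=(e_1-e_2)(e_1-e_3).
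\]
The Laurent coefficients of $f$ are polynomials in $A$ and $B$, which have weights $2$ and $4$. For $B=0$ we get $f=\sqrt A/\sinh(\sqrt Az)$. This kernel has no regular part in the coordinate $e^{2\sqrt Az}-1$. So each $W_k$ is divisible by $B$, and our three products lie in the span of $A^2B^2$ and $B^3$. Some nontrivial combination $\Phi$ of them therefore vanishes in genus one.

It remains to show that the three products are linearly independent in genus four. Take the hyperelliptic curve branched at the roots of two general quintics $P,Q$, with the theta characteristic given by this partition of the branch points. By \cite[Chapter I]{Fay}, its Szeg\H{o} kernel near a point over $0$ is
\[
\frac{\cosh(v(x)-v(y))}{y-x}\sqrt{dx}\sqrt{dy},\qquad v=\tfrac14\log\frac PQ.
\]
Normalize $P(0)=Q(0)=1$. The $10$-jet of $P/Q$ determines $P/Q$, so the $10$-jets of these functions $v$ are dense among all $10$-jets vanishing at $0$. Thus we may test a relation
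\[
c_1W_4^3+c_2W_6^2+c_3W_4W_8=0
\]
on arbitrary polynomials $v$.

For $v=z^k$, the regular part starts with $(y^k-x^k)^2/2(y-x)$, which has weight $2k$. Its coefficients are $\frac12$ for $a<k$ and $-\frac12$ for $a\ge k$. Hence $W_j=0$ for $j<2k$, and
\[
W_{2k}=\sum_{a<k}(-1)^a\binom{2k-1}a=(-1)^{k-1}\binom{2k-2}{k-1}\neq0\qquad(k=2,3,4).
\]
Taking $v=z^3$ gives $c_2=0$. The case $v=z^2$ shows that $W_4$ is a nonzero polynomial in the coefficients of $v$, so $c_1W_4^2+c_3W_8=0$. Taking $v=z^4$ gives $c_3=0$, and then $c_1=0$.
\end{proof}

We fix such a $\Phi$. Each of its monomials in the $s_{ab}$ has weight twelve, and has \emph{at least two} and at most six factors.

\section{Minimal stratum $\oH^{\odd}(22)$}\label{sec:22}

In this section $g=12$. We write $p$ for the zero and $\psi$ for its cotangent line.

\subsection{The section $F$}
Locally on $\oH(22)$, choose a coordinate $z$ at $p$ and write
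\[
\omega=\gamma\,u(z)^2\,dz,\qquad u(z)=z^{11}+O(z^{12}).
\]
Here $\gamma$ is a function on the base, and the coefficients of $u$ are regular also along the boundary. The map $\alpha\mapsto\alpha/(u\sqrt{dz})$ is division by $\sqrt\omega$ up to the scalar $\sqrt\gamma$. It induces a map
\begin{equation}\label{eq:jet}
\Lambda\longrightarrow\big(z^{-11}\bC[[z]]/z^{11}\bC[[z]]\big)\sqrt{dz}
\end{equation}
from a bundle of rank $11$ to one of rank $22$.

Let $\Delta$ be the maximal minor of \eqref{eq:jet} given by the polar coefficients. It is also the determinant of the first eleven Taylor coefficients on $\Lambda$, so it is a section of $(\det\Lambda)^{-1}\otimes\psi^{66}$. This is the Wronskian that defines the generalized Weierstrass divisor of \cite{CCM}. On a smooth curve, $\Delta\ne0$ means that $h^0(11p)=1$. So the open set $\{\Delta\ne0\}$ lies in $\oH^{\odd}(22)$.

On this open set, the image of \eqref{eq:jet} has a unique basis
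\[
\Big(z^{-a-1}+\sum_{b=0}^{10}s_{ab}z^b\Big)\sqrt{dz},\qquad0\le a\le10.
\]
The residue theorem for $\alpha\alpha'/\omega$ gives $s_{ab}=-s_{ba}$. Let $S$ be the kernel with these coefficients, defined modulo $(x^{11},y^{11})$. It sends a polar part $\phi$ to the element $\res_{x=0}\phi(x)S(x,y)$ of the image with that polar part. This description does not involve $z$, so $S$ transforms as a kernel. Hence $\Phi(S)$ is a section of $\psi^{12}$, and
\[
F=\Delta^{12}\,\Phi(S)\quad\text{is a section of}\quad M=(\det\Lambda)^{-12}\otimes\psi^{804}.
\]
By Cramer's rule each $\Delta s_{ab}$ is a maximal minor of \eqref{eq:jet}. So $F$ is a form of degree twelve in the maximal minors, divisible by $\Delta^6$. In particular, it is regular on all of $\oH^{\odd}(22)$.

\begin{lemma}\label{lem:nonzero}
The section $F$ is not identically zero. It vanishes on the divisors $D_\Gamma$ for which $\Gamma$ has two vertices of genus one joined by eleven edges.
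\end{lemma}

\begin{proof}
Consider a boundary point whose top level has genus one and is joined to a smooth bottom curve $C'$ of genus $h$ at points $q_1,\ldots,q_{12-h}$. All enhancements equal $1$. The bottom differential has divisor $22p-2\sum q_e$, so $\theta=\cO(11p-\sum q_e)$ is a theta characteristic. The fiber of $\Lambda$ is $H^0(K_{C'}(\sum q_e))$. Division by the square root of the bottom differential identifies it with $H^0(\theta(11p))$. If $h^0(\theta)>0$, then $\Delta=0$ and $F=0$. If $h^0(\theta)=0$, then $\Delta\ne0$ and $S$ is the Szeg\H{o} kernel of $\theta$ at $p$.

For $h=1$, Proposition~\ref{prop:Phi} gives $F=0$. For $h=4$, choose $(C',\theta,p)$ with $\Phi\ne0$. The bundle $\theta^{-1}(11p)$ has degree $8$, so it is base point free. It therefore has a reduced divisor $\sum q_e$ avoiding $p$. Attach a curve of genus one at these eight points. The global residue condition is the residue theorem on $C'$, so we obtain a point of $\oH(22)$. At this point $F\ne0$.
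\end{proof}

\subsection{The canonical bundle}
Let $D_\Gamma$ be a vertical boundary divisor. By stability every bottom vertex carries a zero, so there is exactly one bottom vertex. Let $h$ be its genus, $r$ the number of edges, and $c$ the number of top vertices. Then
\begin{equation}\label{eq:degree}
\sum_e(\kappa_e+1)=24-2h.
\end{equation}

\begin{lemma}\label{lem:canonical}
There is an isomorphism $M\cong K$ on $\cH(22)$ that extends across the general points of $D_h$. Under this isomorphism, $F$ is a holomorphic form at a general point of $D_\Gamma$ provided that
\begin{equation}\label{eq:criterion}
\ord F+12-c-\sum_e\Big(2\kappa_e-\frac1{\kappa_e}\Big)>0.
\end{equation}
\end{lemma}

\begin{proof}
We use three isomorphisms of line bundles on $\cH(22)$, and record their orders along $D_h$ and $D_\Gamma$ in additive notation. They are actual isomorphisms, so no torsion line bundle intervenes. Write $[t]$ for the divisor of $t$ and $\partial$ for the reduced boundary.

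First, the leading coefficient $\gamma$ of $\omega$ gives
\[
23\psi=\eta+[t].
\]

Second, the wedge product of the differentials of the $24$ periods is invariant under the symplectic monodromy. It is a volume form of weight $24$ on the unprojectivized stratum, and so it identifies $\eta^{24}$ with $K$. Along $D_h$ it has a logarithmic pole. Along $D_\Gamma$, the top level has $c+\sum\kappa_e$ periods, and each of the remaining periods carries a factor $t$. This is the computation of \cite[Theorem 1.1]{CMZ}, and it gives
\[
K+\partial=24\eta+\Big(24-c-\sum\kappa_e\Big)[t].
\]

Third, Mumford's isomorphism \cite{Mum} is $\lambda^{12}\cong\langle\omega_\pi,\omega_\pi\rangle\otimes\cO(\delta)$, where $\omega_\pi$ is the relative dualizing sheaf and $\langle\ ,\ \rangle$ is the Deligne pairing. Here $\delta=D_h+\sum\kappa_e^{-1}[t]$. The divisor of $\omega$ is $22p$ plus the bottom component, taken with the multiplicity of $t$. The degree of $\omega_\pi$ on that component is $2h-2+r=22-\sum\kappa_e$. Hence
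\[
12\lambda=22\psi+22\eta+D_h+\Big(22-\sum\kappa_e+\sum\kappa_e^{-1}\Big)[t].
\]

Since $M=12\eta-12\lambda+804\psi$, the three formulas combine to
\[
K+\partial-D_h=M+\Big(12-c-\sum_e(2\kappa_e-\kappa_e^{-1})\Big)[t].
\]
A section of the left side is a holomorphic form along $D_\Gamma$ exactly when it vanishes there.
\end{proof}

\subsection{The vertical boundary}
Define
\[
\sigma(\kappa)=\sum_{1\le j<\kappa/2}\Big(\frac12-\frac j\kappa\Big)=
\begin{cases}(\kappa-1)^2/8\kappa,&\kappa\text{ odd},\\ (\kappa-2)/8,&\kappa\text{ even},\end{cases}
\]
and put
\[
m_\Gamma=\frac{11}2-\frac{h+r-c}2-\sum_e\sigma(\kappa_e).
\]

\begin{lemma}\label{lem:minors}
Every maximal minor of \eqref{eq:jet} has order at least $m_\Gamma$ along $D_\Gamma$.
\end{lemma}

\begin{proof}
Work over the local ring $\cO$ of the transverse arc. Near the node $e$, expand a section $\alpha$ of $\bE$ as $\sum_ja_{e,j}(\alpha)x_e^j\,dx_e/x_e$. Here $a_{e,j}\in\bE^\vee$ for $j\ge0$. Let $N\subset\bE^\vee$ be the submodule generated by the following functionals:
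\begin{itemize}
\item the periods over $h$ $A$-cycles of the bottom curve and over a basis of the span of the vanishing cycles, which has rank $r-c$; we give these the exponent $0$;
\item the functionals $\rho_e^ja_{e,j}$ for $j\ge1$; we give these the exponent $j/\kappa_e$.
\end{itemize}
Each generator has order at least its exponent.

The order of $\alpha$ along the bottom component is at least $\min_{\nu\in N}\ord\nu(\alpha)$. Otherwise, after division by a power of $\tau$, the form $\alpha$ would restrict to a nonzero form on the bottom curve with no poles and with vanishing $A$-periods. Apply this to a basis of $\bE$ in which $N$ has Smith normal form. We find that every Taylor coefficient at $p$ belongs to $N$.

So a maximal minor is an $\cO$-linear combination of determinants of eleven distinct generators of $N$. If their exponents are $w_1,\ldots,w_{11}$, then
\[
\sum w_i=\frac{11}2+\sum\Big(w_i-\frac12\Big)\ge m_\Gamma,
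\]
because $m_\Gamma-\frac{11}2$ is the sum of $w-\frac12$ over all generators with exponent $w<\frac12$.
\end{proof}

It follows that $\ord F\ge12m_\Gamma$. By \eqref{eq:degree}, condition \eqref{eq:criterion} can be rewritten as
\begin{equation}\label{eq:excess}
(\ord F-12m_\Gamma)+5(c-1)+h-1+\sum_e\beta(\kappa_e)>0,
\end{equation}
where
\[
\beta(\kappa)=\frac{3\kappa-5}2+\frac1\kappa-12\sigma(\kappa)=
\begin{cases}\frac12-\frac1{2\kappa},&\kappa\text{ odd},\\[2pt] \frac12+\frac1\kappa,&\kappa\text{ even}.\end{cases}
\]
We have $\beta\ge0$, with equality only for $\kappa=1$. By \eqref{eq:degree} the number of even enhancements is even, and two of them contribute more than $1$. So \eqref{eq:excess} holds unless $c=1$ and one of the following occurs:
\begin{enumerate}
\item $h=1$ and all $\kappa_e=1$;
\item $h=0$ and all $\kappa_e$ are odd.
\end{enumerate}
In the first case $r=11$ and $m_\Gamma=0$. Then \eqref{eq:excess} says that $\ord F>0$, which holds by Lemma~\ref{lem:nonzero}.

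\subsection{Rational bottom levels}
In the second case, write $\kappa_e=2k_e-1$, so that $\sum k_e=12$. Stability gives $r\ge2$. Order the edges so that $\kappa_1\ge\kappa_2\ge\cdots$, and put
\[
d=\frac1{2\kappa_1}+\frac1{2\kappa_2}.
\]
Then $1-\sum\beta(\kappa_e)\le d$. So \eqref{eq:excess} follows from the next lemma.

\begin{lemma}\label{lem:rational}
In this case $\ord F>12m_\Gamma+d$.
\end{lemma}

\begin{proof}
Plumbing gives a versal deformation of the stable curve for any choice of coordinates at the nodes. So we may assume that the bottom curve has a global coordinate $z$, with $p=0$ and nodes $q_1=\infty,q_2,\ldots,q_r$, and that $y_1=1/z$ and $y_e=z-q_e$ for $e\ge2$. The points $q_e$ vary holomorphically along the arc. We compute $F$ in the coordinate $z$, and claim that
\begin{equation}\label{eq:gain}
\ord(\Delta s_{ab})\ge m_\Gamma+\min\Big(\frac{a+b+1}{\kappa_1},\,d\Big).
\end{equation}

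Fix a small $\epsilon>0$. The part of a nearby smooth curve below the circles $|x_e|=\epsilon$ is a domain in $\bP^1$. On this domain $\omega$ vanishes only at $p$, and $\omega/dy_e$ has the even winding number $-\kappa_e-1$ around each neck. So $\sqrt\omega$ is a single valued half-form there.

Let $\alpha$ belong to a local frame of $\bE$, and put $\phi=\alpha/\sqrt\omega$. On $|x_e|=\epsilon$ the function $\phi/\sqrt{dx_e}$ is bounded as $\tau\to0$. Substituting $x_e=\rho_e/y_e$ in its Laurent series gives
\[
\phi=\sum_{j\in\mathbb Z}c_{e,j}\,\rho_e^{j+1/2}\,y_e^{-j-1}\sqrt{dy_e},\qquad c_{e,j}=O(\epsilon^{-j}).
\]
There are no holomorphic half-forms on $\bP^1$. Hence $\phi=\phi_0+\sum_e\phi_e$, where $\phi_0$ is the polar part at $p$ and $\phi_e$ is the part of the above series with $j\ge0$. Away from $q_e$ we have $\phi_e=O(|\rho_e|^{1/2})$.

Let $U_a$ and $V_b$ be the coefficients of $z^{-a-1}$ and $z^b$ in $\phi$ at $p$. Let $J_{e,j}$ be the coefficient of $y_e^j$ in $\phi_0$ at $q_e$. We regard them as linear functionals of $\alpha$. The decomposition gives
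\[
\ord J_{e,j}\ge-\frac{j+\frac12}{\kappa_e},\qquad
\ord V_b\ge\min\Big(\frac{b+\frac12}{\kappa_1},\frac1{2\kappa_2}\Big).
\]
For the second estimate, note that only the term $j=b$ of $\phi_1$ contributes to $V_b$.

The polar parts $\phi_0$ lie in $H^0(\bP^1,\cO(10))$. By Hermite interpolation, the eleven functionals $J_{e,j}$ with $0\le j<k_e$ and $(e,j)\ne(2,k_2-1)$ are related to $U_0,\ldots,U_{10}$ by a matrix that is invertible over the arc. Moreover $J_{1,j}$ is a nonzero constant multiple of $U_j$. Now $\Delta=\gamma^{11/2}\,U_0\wedge\cdots\wedge U_{10}$. The bounds for the $J_{e,j}$ give it the order at least
\[
\frac{11}2+\frac12-\sum_e\frac{k_e^2}{2\kappa_e}=m_\Gamma,
\]
where we used $k_e^2/2\kappa_e=\sigma(\kappa_e)+\frac12$.

The minor $\Delta s_{ab}$ is obtained by replacing $U_a$ with $V_b$. Expand the wedge of the ten remaining $U$'s in wedges of ten of the eleven $J$'s. It is divisible by $J_{1,j}$ for all $j<k_1$ with $j\ne a$. So in each term the omitted functional is $J_{1,a}$, or is some $J_{e,j}$ with $e\ge2$. Therefore
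\[
\ord(\Delta s_{ab})\ge m_\Gamma+\min\Big(\frac{a+\frac12}{\kappa_1},\frac1{2\kappa_2}\Big)+\min\Big(\frac{b+\frac12}{\kappa_1},\frac1{2\kappa_2}\Big),
\]
which implies \eqref{eq:gain}.

Finally, consider a monomial of $\Phi$. It has at least two factors, and each gains a positive amount in \eqref{eq:gain}. If one factor gains $d$, the total gain exceeds $d$. Otherwise the total gain is $12/\kappa_1$, since the monomial has weight twelve. As $\kappa_1\le21$, we have
\[
\frac{12}{\kappa_1}>\frac1{2\kappa_1}+\frac12\ge d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twelve}]
We have verified \eqref{eq:criterion} for every vertical divisor. By Lemmas~\ref{lem:nonzero} and~\ref{lem:canonical}, $F$ is a nonzero holomorphic $23$-form on the smooth proper stack $\oH^{\odd}(22)$. It is square integrable, so it extends to a smooth projective resolution $X$ of the coarse moduli space. Thus $H^{23,0}(X)\ne0$, and $X$ is not uniruled.

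A nonzero holomorphic form on $X$ has nonzero class on every dense Zariski open subset. So $W_{23}H^{23}(\cH^{\odd}(22))\ne0$, and the CKgP fails by \cite[Lemma 4.3]{CLP}.

If $CH_0(\cH^{\odd}(22))$ were finite dimensional, then by excision $CH_0(X)$ would be supported on a proper closed subset of $X$. By Bloch--Srinivas \cite{BS}, this would force $H^{23,0}(X)=0$.
\end{proof}

\end{document}
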